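\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcV}{\mathcal V}
\newcommand{\parti}{\mathfrak p}
\newcommand{\Parti}{\mathfrak P}
\newcommand{\cl}{\mathfrak a}
\newcommand{\ee}{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Splitting graphs and Artal arrangements with many lines]{Splitting graphs and embedded topology of \\ Artal arrangements with many lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

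\begin{abstract}
Shirane proved that the splitting graph classifies the embedded topology of a smooth plane curve together with three non-concurrent lines. We extend this classification to a smooth curve of degree $d$ and $k$ lines in general position, with arbitrary tangencies, for all $k\leq\max\{d,4\}$. The bound is optimal whenever $d$ is divisible by $4$. In particular, the splitting graph is a complete invariant in every degree if and only if $k\leq 4$. From five lines on, the homeomorphisms need not come from equisingular deformations and complex conjugation.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{embedded topology} of a reduced curve $\mathcal C$ in the complex projective plane $\PP^2$ is the homeomorphism type of the pair $(\PP^2,\mathcal C)$. Two curves with the same combinatorics and different embedded topology form a \textit{Zariski pair}. Many invariants are known to detect Zariski pairs. This paper concerns the converse question for one of them, the \textit{splitting graph} of Shirane \cite{shirane}.

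Artal \cite{artal} found a Zariski pair whose members consist of a smooth cubic and three inflectional tangents. Shirane \cite[Theorems~1.2 and~4.3]{shirane} treated a smooth curve of any degree with three non-concurrent lines having arbitrary tangencies. He proved that two such curves of the same type have the same embedded topology if and only if their splitting graphs are equivalent. Artal, Cogolludo and Mart\'in-Morales \cite{acm} then showed that the different topological types also have non-homeomorphic complements.

We call $B+L_1+\dots+L_k$ an \textit{Artal arrangement of degree $d$ with $k$ lines} if $B$ is a smooth curve of degree $d\geq3$, the $L_i$ are distinct lines, and no three components have a common point. Its \textit{type} is the $k$-tuple of partitions of $d$ given by the intersection multiplicities of $B$ with the lines.

\begin{prob}
For which $(d,k)$ does the splitting graph determine the embedded topology of the Artal arrangements of each type?
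\end{prob}

For $k\geq4$, earlier work has concentrated on cubics and quartics. Zariski pairs formed by a cubic and up to six inflectional tangents were given in \cite{bgst}. Bannai and Ohno \cite{bannai-ohno} studied a quartic with its bitangents by means of two-graphs, which carry the same information as the splitting graph. Shimada \cite{shimada} classified these arrangements. His table shows that the graph is a complete invariant for at most five ordinary bitangents, while for six there are ten topological types and only nine graphs.

Our first theorem puts no restriction on the tangencies.

\begin{thm}\label{thm: main}
Let $\mcA$ and $\mcA'$ be Artal arrangements of degree $d$ with $k$ lines, of the same type, and assume that $k\leq\max\{d,4\}$. Then $\mcA$ and $\mcA'$ have the same embedded topology if and only if their splitting graphs are equivalent. In this case, some diffeomorphism of $\PP^2$ maps $\mcA$ to $\mcA'$.
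\end{thm}

The second theorem shows that the bound cannot be raised in general.

\begin{thm}\label{thm: sharp}
Let $d\geq4$. Assume that either $4\mid d$ and $k\geq d+1$, or $d$ is even and $k\geq d+2$. Then there is a Zariski pair of Artal arrangements of degree $d$ with $k$ lines whose splitting graphs are equivalent.
\end{thm}

The smallest example consists of a quartic, four hyperflex lines and one bitangent. With $\lambda(w):=y-w^2x-2wz$ and $\Pi_\pm:=\lambda(1)\lambda(2)\lambda(6)\lambda(\pm3)$, its two members are
\[ z\,\Pi_\pm\,\bigl(144(xy+z^2)^2+\Pi_\pm\bigr)=0. \]

\begin{cor}
The splitting graph determines the embedded topology of Artal arrangements with $k$ lines in every degree if and only if $k\leq4$. For a fixed degree $d$ divisible by $4$, it does so if and only if $k\leq d$.
\end{cor}

We do not decide the case $k=d+1$ for $d\equiv2\pmod4$, nor the cases $k>\max\{d,4\}$ for odd $d$.

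Shirane obtained his homeomorphisms from equisingular deformations and complex conjugation. The next theorem determines for how many lines this is always possible.

\begin{thm}\label{thm: deformation}
If $k\leq4$, then two Artal arrangements of the same type have the same embedded topology if and only if one of them deforms equisingularly to the other or to its complex conjugate. This is false for $k=5$ and every $d\geq6$ divisible by $3$.
\end{thm}

The examples for $k=5$ are anti-Zariski pairs in the sense of Ren and Shustin \cite{ren-shustin}. Because of them, Theorem~\ref{thm: main} cannot be proved by connecting algebraic curves. We instead move $B$ close to a union of $d$ lines, and then deform it through non-algebraic surfaces. This is the classical method of small perturbation, carried out with $C^\infty$ sections in the spirit of Viro's flexible curves. For Theorem~\ref{thm: sharp} we use torsion divisors on $B$, an idea of Artal, Bannai, Shirane and Tokunaga \cite{abst}, together with their Weil pairing.

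The paper has four further sections. In Section~\ref{sec: class}, we encode the splitting graph by an element of a finite abelian group (Proposition~\ref{prop: class}). In Section~\ref{sec: isotopy}, we construct the isotopies for $k\leq d$ (Theorem~\ref{thm: isotopy}). In Section~\ref{sec: family}, we study the equisingular families for four and five lines, and finish the proofs of Theorems~\ref{thm: main} and~\ref{thm: deformation}. In Section~\ref{sec: pair}, we prove Theorem~\ref{thm: sharp}.

\section{Splitting graphs and splitting classes}\label{sec: class}

In this section, we fix notation and describe the splitting graph of an Artal arrangement. Put $\ee(c):=\exp(2\pi\sqrt{-1}\,c)$, $\zeta_n:=\ee(1/n)$ and $\ZZ_n:=\ZZ/n\ZZ$. Let $\Parti=(\parti_1,\dots,\parti_k)$ be a tuple of partitions $\parti_i=(e_{i,1},\dots,e_{i,n_i})$ of $d$, and put
\[ s_i:=\gcd(e_{i,1},\dots,e_{i,n_i}),\qquad s_{ij}:=\gcd(s_i,s_j),\qquad \mu_{i,l}:=e_{i,l}/s_i. \]
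Let $\mcF_\Parti$ be the family of Artal arrangements $\mcA=B+\mcL$, where $\mcL=L_1+\dots+L_k$ and the lines are numbered so that $L_i$ meets $B$ with multiplicities $\parti_i$. We write $F$ and $\lambda_i$ for defining polynomials of $B$ and $L_i$. We call the points $q_{ij}:=L_i\cap L_j$ the \textit{nodes}. Forms are evaluated at $q_{ij}$ by means of a fixed representative in $\CC^3$.

The \textit{splitting graph} $\mcS_\mcA$ is attached to the cyclic cover $t^d=F$ of $\PP^2$, on which $1\in\ZZ_d$ acts by $t\mapsto\zeta_dt$. Its vertices are the irreducible components of the preimage of $\mcL$ and the points over the nodes, and its edges record incidence.

Homeomorphisms between tubular neighborhoods of two Artal arrangements induce exactly those bijections between the lines which preserve the partitions. Hence the equivalence of \cite[Definition~3.8 and Remark~3.9]{shirane} reads as follows: $\mcS_\mcA\sim\mcS_{\mcA'}$ if, over some such bijection, there is an isomorphism of graphs which is equivariant for one of the automorphisms $\pm1$ of $\ZZ_d$. By \cite[Corollary~3.10]{shirane}, arrangements with the same embedded topology have equivalent splitting graphs.

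\begin{defin}
Let $H_\Parti$ be the group of tuples $(a_{ij})_{i\ne j}$ with $a_{ij}=-a_{ji}\in\ZZ_{s_{ij}}$, modulo the tuples $(b_i-b_j)$ with $b_1,\dots,b_k\in\ZZ$. For $\mcA\in\mcF_\Parti$, choose forms $h_i$ of degree $d/s_i$ on $L_i$ with $h_i^{s_i}=F|_{L_i}$, and define $a_{ij}$ by
\begin{equation}\label{eq: class}
h_i(q_{ij})^{s_i/s_{ij}}=\zeta_{s_{ij}}^{a_{ij}}\,h_j(q_{ij})^{s_j/s_{ij}}.
\end{equation}
The \textit{splitting class} $\cl(\mcA)$ is the class of $(a_{ij})$ in $H_\Parti$.
\end{defin}

Replacing $h_i$ by $\zeta_{s_i}^{b_i}h_i$ adds $b_i-b_j$ to $a_{ij}$, and rescaling $F$ has no effect. Thus $\cl$ is well defined. It is locally constant on $\mcF_\Parti$, and complex conjugation changes its sign. For $k=3$ it amounts to the net voltage class of \cite{shirane}.

\begin{prop}\label{prop: class}
For $\mcA,\mcA'\in\mcF_\Parti$, we have $\mcS_\mcA\sim\mcS_{\mcA'}$ if and only if $\cl(\mcA')=\pm\cl(\mcA)$ after a renumbering of the lines of $\mcA'$ which preserves $\Parti$.
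\end{prop}

\begin{proof}
The irreducible components over $L_i$ are the curves
\[ C_{i,r}:\ t^{d/s_i}=\zeta_{s_i}^rh_i\qquad(r\in\ZZ_{s_i}), \]
and $1\in\ZZ_d$ maps $C_{i,r}$ to $C_{i,r+1}$. If a point over $q_{ij}$ lies on $C_{i,r}$ and $C_{j,r'}$, then $r'-r\equiv a_{ij}\pmod{s_{ij}}$ by (\ref{eq: class}). The pairs $(r,r')$ satisfying this congruence form a single $\ZZ_d$-orbit, so all of them occur.

An isomorphism which respects the numbering and is equivariant for $\epsilon=\pm1$ maps $C_{i,r}$ to $C'_{i,\epsilon r-b_i}$ for some integers $b_i$. Hence $a'_{ij}=\epsilon a_{ij}+b_i-b_j$.

Conversely, assume this relation, and map the components by the same rule. Over each node, choose one point, and send it to a point lying on the images of its two components. Since $\ZZ_d$ acts freely and transitively on the points over a node, this extends to an equivariant isomorphism.
\end{proof}

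\section{Isotopies of Artal arrangements}\label{sec: isotopy}

In this section, we prove the following theorem.

\begin{thm}\label{thm: isotopy}
Assume that $k\leq d$. If $\mcA,\mcA'\in\mcF_\Parti$ satisfy $\cl(\mcA)=\cl(\mcA')$, then there is a $C^\infty$ ambient isotopy of $\PP^2$ which carries $B$ to $B'$ and each $L_i$ to $L_i'$.
\end{thm}

The proof uses three lemmas on the following families of sections.

\begin{defin}
Let $\mcL_u=\sum L_{i,u}$ be $k$ lines in general position, and let $\sigma_u$ be a $C^\infty$ section of $\mcO_{\PP^2}(d)$, both depending smoothly on $u\in[0,1]$. We call $(\mcL_u,\sigma_u)$ an \textit{admissible family} if
\begin{enumerate}
\item the zeros of $\sigma_u$ on $L_{i,u}$ are $n_i$ distinct points $P_{i,l}(u)$, which depend smoothly on $u$ and are not nodes;
\item $\sigma_u$ is holomorphic on balls of a fixed radius about the nodes and the points $P_{i,l}(u)$; and
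\item $\sigma_u|_{L_{i,u}}$ vanishes to order $e_{i,l}$ at $P_{i,l}(u)$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem: trivial}
Let $(\mcL_u,\sigma_u)$ be an admissible family such that every $\sigma_u$ is transverse to the zero section, and let $Z_u$ be the zero set of $\sigma_u$. Then a $C^\infty$ ambient isotopy carries $Z_0$ and the $L_{i,0}$ to $Z_u$ and the $L_{i,u}$.
\end{lem}

\begin{proof}
We claim that, near each point of $\PP^2\times[0,1]$, there are coordinates on $\PP^2$, smooth in $u$, in which $Z_u$ and the $L_{i,u}$ do not depend on $u$. This is clear at nodes and at points lying on at most one of these surfaces. At $P_{i,l}(u)$, take affine coordinates $(x,y)$ centered there with $L_{i,u}=\{y=0\}$. If $e_{i,l}=1$, use the coordinates $(\sigma_u,y)$. Otherwise $Z_u$ is a graph $y=x^{e_{i,l}}v_u(x)$ with $v_u$ holomorphic and $v_u(0)\ne0$, and we use $(x,y/v_u(x))$.

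Thus $\partial/\partial u$ has local lifts tangent to the total spaces of the families $Z_u$ and $L_{i,u}$. Patch them by a partition of unity, and take the flow.
\end{proof}

\begin{lem}\label{lem: perturb}
Assume that $k=d$. Let $(\mcL_u,\sigma_u)$ be an admissible family, and let $\Pi_u$ be a defining polynomial of $\mcL_u$, smooth in $u$. For small $\varepsilon>0$, the family $(\mcL_u,\Pi_u+\varepsilon\sigma_u)$ is admissible, and every $\Pi_u+\varepsilon\sigma_u$ is transverse to the zero section.
\end{lem}

\begin{proof}
Admissibility is clear. Near a node, $\Pi_u/\sigma_u$ is a holomorphic function with a non-degenerate critical point at the node, of value $0$. By compactness, it has no other critical point in a ball whose radius is independent of $u$. So $-\varepsilon$ is a regular value there, and transversality holds in these balls.

Suppose that transversality fails at points $(P_\nu,u_\nu)$ for a sequence $\varepsilon_\nu\to0$. At a limit point $(P,u)$, the section $\Pi_u$ vanishes and its differential is not surjective. Hence $P$ is a node of $\mcL_u$. This is impossible, because the $P_\nu$ lie outside the balls.
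\end{proof}

\begin{lem}\label{lem: path}
If $\mcA,\mcA'\in\mcF_\Parti$ satisfy $\cl(\mcA)=\cl(\mcA')$, then there is an admissible family from $(\mcL,F)$ to $(\mcL',F')$.
\end{lem}

\begin{proof}
Let $\mcV$ be the manifold of tuples $(L_1,\dots,L_k;f_1,\dots,f_k)$, where the lines are in general position, and $f_i$ is a form of degree $d$ on $L_i$ whose zeros have multiplicities $\parti_i$ and are not nodes. We impose no compatibility at the nodes, so $\mcV$ is connected. Let $\widetilde\mcV\to\mcV$ be the covering space obtained by choosing numbers $c_{ij}=-c_{ji}\in\CC$ with
\[ f_i(q_{ij})=\ee(c_{ij})f_j(q_{ij}). \]
For a point of $\widetilde\mcV$, choose $h_i$ with $h_i^{s_i}=f_i$, and define $a_{ij}\in\ZZ_{s_{ij}}$ by
\[ h_i(q_{ij})^{s_i/s_{ij}}=\ee\bigl((c_{ij}+a_{ij})/s_{ij}\bigr)\,h_j(q_{ij})^{s_j/s_{ij}}. \]
This gives a locally constant map $\widetilde\mcV\to H_\Parti$. The restrictions of $F$ and $F'$, with all $c_{ij}=0$, define points $\xi,\xi'\in\widetilde\mcV$ with images $\cl(\mcA)$ and $\cl(\mcA')$.

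We first join $\xi$ to $\xi'$. Lifting a path in $\mcV$, we join $\xi$ to a point $\xi''$ in the same fiber as $\xi'$. The coordinates $c_{ij}$ of $\xi''$ are integers, and its image in $H_\Parti$ is $\cl(\mcA')-[(c_{ij})]$. Hence $[(c_{ij})]=0$, that is, $c_{ij}\equiv b_i-b_j\pmod{s_{ij}}$ for some integers $b_i$.

There are two kinds of loops in $\mcV$ at our disposal. Multiplying $f_i$ by $\ee(\theta)$ for $0\leq\theta\leq1$ adds $1$ to $c_{ij}$ for all $j\ne i$. Next, take an affine coordinate on $L_i$ in which the nodes and zeros are finite, and fix the leading coefficient of $f_i$. Moving its $l$-th zero once around $q_{ij}$, and around no other node, changes $c_{ij}=-c_{ji}$ by $\pm e_{i,l}$ and changes nothing else. The numbers $e_{i,l}$ and $e_{j,l'}$ generate $s_{ij}\ZZ$. So these loops join $\xi''$ to $\xi'$.

Take a smooth path $(L_{i,u};f_{i,u};c_{ij}(u))$ from $\xi$ to $\xi'$. Let $\chi_{ij,u}$ be a cut-off function on $L_{i,u}$, smooth in $u$, which equals $1$ near $q_{ij}(u)$ and vanishes near the other nodes and near the zeros of $f_{i,u}$. Put
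\[ \tau_u|_{L_{i,u}}:=\ee\Bigl(-\frac12\sum_{j\ne i}c_{ij}(u)\chi_{ij,u}\Bigr)f_{i,u}. \]
These sections agree at the nodes. They have the same zeros as the $f_{i,u}$, and they are holomorphic near the nodes and zeros.

We extend $\tau_u$ to $\PP^2$. Near a node, take holomorphic coordinates with $\mcL_u=\{xy=0\}$ and a holomorphic trivialization of $\mcO(d)$, and use $\tau_u(x,0)+\tau_u(0,y)-\tau_u(0,0)$. Near other points of $\mcL_u$, where $\mcL_u=\{y=0\}$, use $\tau_u(x,0)$. Away from $\mcL_u$, use $0$. Patch these extensions by a partition of unity on $\PP^2\times[0,1]$ in which only one function is non-zero near the track of each node and of each zero. The result is an admissible family $(\mcL_u,\sigma_u)$ with $\sigma_0=F$ on $\mcL$ and $\sigma_1=F'$ on $\mcL'$. Finally, the linear interpolations from $F$ to $\sigma_0$ and from $\sigma_1$ to $F'$ are admissible, and we concatenate the three families.
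\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: isotopy}]
Add $d-k$ general lines to each arrangement. They have $s_i=1$, so the group $H_\Parti$ and the splitting classes do not change. We may thus assume that $k=d$.

By Lemmas~\ref{lem: path}, \ref{lem: perturb} and~\ref{lem: trivial}, the arrangements $\{\Pi_0+\varepsilon F=0\}+\mcL$ and $\{\Pi_1+\varepsilon F'=0\}+\mcL'$ are isotopic for small $\varepsilon>0$. Since $B$ is smooth, the curve $F+t\Pi_0=0$ is singular for only finitely many $t\in\CC$. A path from $t=0$ to $t=1/\varepsilon$ avoiding these values gives an admissible family. By Lemma~\ref{lem: trivial}, $\mcA$ is isotopic to $\{\Pi_0+\varepsilon F=0\}+\mcL$. The same argument applies to $\mcA'$.
\end{proof}

\section{Equisingular families for four and five lines}\label{sec: family}

In this section, we compare the splitting class with the connected components of $\mcF_\Parti$.

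\subsection{Four lines}

The case $k=3$ of the following theorem is contained in \cite[Section~4]{shirane}. Curves with three or four total inflection points were studied in \cite{cools-coppens}.

\begin{thm}\label{thm: four}
If $k\leq4$, then every non-empty fiber of $\cl:\mcF_\Parti\to H_\Parti$ is irreducible.
\end{thm}

\begin{proof}
Adding general lines, we may assume that $k=4$. The connected group $\mathrm{PGL}_3(\CC)$ is transitive on ordered quadruples of lines in general position, so we may fix $\mcL$. Fix also a representative $(a_{ij})$ of the class.

Let $V_i$ be the smooth irreducible variety of forms on $L_i$ whose zeros have multiplicities $\mu_{i,1},\dots,\mu_{i,n_i}$ and are not nodes. Let $Y\subset\prod V_i$ be defined by (\ref{eq: class}). For $(h_i)\in Y$, the forms $h_i^{s_i}$ glue to a section of $\mcO_\mcL(d)$. The extensions $F$ of these sections to $\PP^2$ form an affine bundle over $Y$, and smoothness of $F=0$ is an open condition. Hence it suffices to show that $Y$ is irreducible.

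If all $n_i=1$, then the $h_i$ and the equations (\ref{eq: class}) are linear, so $Y$ is open in a vector space. We may therefore assume that $n:=n_4\geq2$.

\medskip
\noindent\textit{Case 1: either some $n_i>1$ with $i\leq3$, or $a_{12}+a_{23}+a_{31}\ne0$ in $\ZZ_d$.}

Evaluation at $q_{14},q_{24},q_{34}$ defines a morphism $V_4\to T:=(\CC^\times)^3$. The tangent space at a form $h$ with zeros $P_1,\dots,P_n$ is $h\cdot H^0(\mcO_{L_4}(P_1+\dots+P_n))$. As $n\geq2$, the morphism is smooth. It is surjective on fundamental groups, since we can move the zeros around the $q_{i4}$ and $\gcd_l\mu_{4,l}=1$.

For $i\leq3$, take a coordinate $x_i$ on $L_i$ in which the vertices of the triangle $L_1+L_2+L_3$ are $0$ and $\infty$, and write $h_i=c_i\prod_l(x_i-p_{i,l})^{\mu_{i,l}}$. Let $W_0$ be the set of $(c_i,p_{i,l})$, with non-zero entries, which satisfy (\ref{eq: class}) for $i,j\leq3$. Here the $p_{i,l}$ may coincide. The six monomials $c_i$ and $c_i\prod_lp_{i,l}^{\mu_{i,l}}$ are part of a coordinate system on the ambient torus. The three equations involve disjoint pairs of them, with coprime exponents. So $W_0$ is a translate of a subtorus. Put
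\[ W:=\bigl\{(h_1,h_2,h_3;v)\in W_0\times T\ \big|\ h_i(q_{i4})^{s_i/s_{i4}}=\zeta_{s_{i4}}^{a_{i4}}v_i^{s_4/s_{i4}}\ (i\leq3)\bigr\}. \]
This is an \'etale cover of an open subset of $W_0$, with group $\prod_i\ZZ_{s_4/s_{i4}}$.

Any two of the functions $p_{i,l}$ are multiplicatively independent on $W_0$ modulo constants. To see this, use the diagonal matrices preserving the triangle, and vary two zeros on one line with $\prod_lp_{i,l}^{\mu_{i,l}}$ fixed. Hence the divisors $p_{i,l}=x_i(q_{i4})$ are non-empty and reduced, and have no common components. The monodromy around such a divisor is $e_{i,l}/s_{i4}$ in the $i$-th factor. These elements generate the group, so $W$ is smooth and irreducible.

Since $Y$ is the image of an open subset of $W\times_TV_4$, it remains to show that this product is irreducible. By the assumption of Case~1, there are lifts $\tilde a_{12},\tilde a_{23},\tilde a_{31}\in\ZZ_d$ of $a_{12},a_{23},a_{31}$ with non-zero sum. Consider the triples of linear forms $\ell_i$ on $L_i$ ($i\leq3$) with $\ell_i(q_{ij})=\zeta_d^{\tilde a_{ij}}\ell_j(q_{ij})$. They form a three-dimensional vector space, with the values at the vertices as coordinates. The values $y_i:=\ell_i(q_{i4})$ are also coordinates. Indeed, if they vanish, then $\ell_i=\gamma_i\lambda_4$ with $\gamma_i=\zeta_d^{\tilde a_{ij}}\gamma_j$, so all $\gamma_i=0$. Taking $h_i=\ell_i^{d/s_i}$, we get a rational map $\CC^3\dashrightarrow W$ on which $v_i$ is a constant multiple of $y_i^{d/s_4}$.

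Factor $W\to T$ as $W\to S\to T$, where $S$ is normal and finite over $T$, and the general fiber of $W\to S$ is irreducible. The rational map above embeds $\CC(S)$ in $\CC(y_1,y_2,y_3)$. So $S\to T$ is an intermediate cover of a power map, and is \'etale. Since $\pi_1(V_4)\to\pi_1(T)$ is surjective, $S\times_TV_4$ is irreducible. Therefore
\[ W\times_TV_4=W\times_S(S\times_TV_4) \]
is irreducible over a dense open subset of $S$. It is smooth over $W$, so all its components dominate $S$. Hence it is irreducible.

\medskip
\noindent\textit{Case 2: $n_1=n_2=n_3=1$ and $a_{12}+a_{23}+a_{31}=0$.}

We may assume that $a_{12}=a_{23}=a_{31}=0$. Then $h_1,h_2,h_3$ are restrictions of one linear form on $\PP^2$. Let $\ell$ be its restriction to $L_4$, and put $\mu:=d/s_4$ and $\omega_i:=\zeta_{s_4}^{-a_{i4}}$. Now $Y$ is open in an affine bundle over
\[ Z:=\{(\ell,h)\mid h\in V_4,\ h(q_{i4})=\omega_i\,\ell(q_{i4})^\mu\ (i\leq3)\}. \]
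Every component of $Z$ has dimension at least $2+(n+1)-3=n$.

Choose a coordinate on $L_4$ with its pole at the zero of $\ell$. Then $r:=h/\ell^\mu$ is a polynomial, and the $q_{i4}$ become distinct numbers $z_i$ with $r(z_i)=\omega_i$. In this way, pairs $(\ell,h)$ up to scaling correspond to tuples $(r,z_1,z_2,z_3)$ up to affine change of coordinate. If $\ell$ divides $h$, then $r$ has $n-1$ distinct roots, and such pairs form a set of dimension at most $n-1$. We may discard them. So it suffices to show that the variety $Z'$ of tuples $(r,z_1,z_2,z_3)$ in which $r$ has root multiplicities $\mu_{4,1},\dots,\mu_{4,n}$ is irreducible. By dimension, every component of $Z'$ dominates the variety of such polynomials $r$. We must therefore show that the monodromy is transitive on the triples $(z_1,z_2,z_3)$.

By the Riemann existence theorem, there is such a polynomial $r_0$ whose non-zero critical values are simple and have distinct absolute values. Consider the family $r=r_0/c$ for $c\in\CC^\times$, and the sets $r^{-1}(\omega)$ for the distinct $\omega\in\{\omega_1,\omega_2,\omega_3\}$. The local monodromy at each exceptional value of $c$ is a transposition of one of these sets, and is trivial on the others. For each $\omega$, the conjugates of these transpositions generate a transitive group on $r^{-1}(\omega)$. Otherwise $r_0$ would factor through a non-trivial cover of $\PP^1$ branched only over $0$ and $\infty$. It would then be a proper power, contrary to $\gcd_l\mu_{4,l}=1$.

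A transitive group generated by transpositions is the full symmetric group. So the monodromy group contains the product of the symmetric groups of the sets $r^{-1}(\omega)$, and it is transitive on the triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The ``only if'' part is \cite[Corollary~3.10]{shirane}. Assume that $\mcS_\mcA\sim\mcS_{\mcA'}$. By Proposition~\ref{prop: class}, after renumbering the lines and applying complex conjugation if necessary, we have $\cl(\mcA)=\cl(\mcA')$. If $k\leq d$, Theorem~\ref{thm: isotopy} gives the diffeomorphism. If $k\leq4$, then $\mcA$ and $\mcA'$ are joined by a smooth path in $\mcF_\Parti$ by Theorem~\ref{thm: four}, and Lemma~\ref{lem: trivial} applies.
\end{proof}

\subsection{Five lines}

The proof just given also establishes the first assertion of Theorem~\ref{thm: deformation}. The second assertion is the following proposition.

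\begin{prop}
Let $k=5$ and $d=3s$ with $s\geq2$, and let $\parti_i=(s,2s)$ for all $i$. There are ambient isotopic arrangements $\mcA,\mcA'\in\mcF_\Parti$ such that $\mcA$ deforms equisingularly neither to $\mcA'$ nor to its complex conjugate, for any numbering of the lines.
\end{prop}

\begin{proof}
For $\mcA$, take the cubic $G=x^2y$ and five general lines. For $\mcA'$, take a smooth cubic $G$ and five general tangent lines. In both cases put $F=G^s+\lambda_1\cdots\lambda_5K$, with $K$ general of degree $d-5$. The curve $F=0$ is smooth along the lines, and is smooth elsewhere by Bertini's theorem. Both arrangements have splitting class $0$, so they are isotopic by Theorem~\ref{thm: isotopy}.

For any arrangement of class $0$, the $h_i$ can be chosen to agree at the nodes. Hence $F=G^s$ on $\mcL$ for a cubic $G$, which is unique up to a scalar and depends continuously on the arrangement. The condition that $G$ be non-reduced is closed, and is invariant under renumbering and conjugation. It suffices to show that it is also open.

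Otherwise there is a convergent sequence in $\mcF_\Parti$ whose cubics $G_\nu$ are reduced and tend to $x^2y$. Choose the coordinate $z$ so that $O=(1{:}0{:}0)$ lies on none of the limit lines $L_i$. After projective transformations tending to the identity, $G_\nu$ passes through $O$. Then $G_\nu=A_1x^2+A_2x+A_3$, where the $A_j$ are forms in $y,z$ depending on $\nu$, with $A_1\to y$ and $A_2,A_3\to0$. The binary quartic $\delta_\nu:=A_2^2-4A_1A_3$ tends to $0$. It is non-zero, because $G_\nu$ is reduced and
\[ 4A_1G_\nu=(2A_1x+A_2)^2-\delta_\nu. \]
The lines $L_i$ meet $x=0$ at five distinct points $(0{:}1{:}z_i)$. Put $y=1$, fix $i$, and let $v_\nu(z)$ be the restriction of $2A_1x+A_2$ to the $i$-th line of the $\nu$-th arrangement. The limit of $v_\nu$ has a simple zero at $z_i$, and $v_\nu^2-\delta_\nu$ has a double zero $z_{i,\nu}\to z_i$. Hence
\[ \delta_\nu(z_{i,\nu})=\frac{\delta_\nu'(z_{i,\nu})^2}{4\,v_\nu'(z_{i,\nu})^2}=O(\|\delta_\nu\|^2). \]
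A limit of $\delta_\nu/\|\delta_\nu\|$ is thus a non-zero quartic with five distinct zeros, a contradiction.
\end{proof}

\section{Zariski pairs with equivalent splitting graphs}\label{sec: pair}

In this section, we prove Theorem~\ref{thm: sharp}. The splitting graph describes a cover branched along $B$, restricted to the lines. Our invariants come from covers branched along the lines, restricted to $B$.

\subsection{Two-torsion classes on the smooth component}

Let $f$ be a rational function on $B$ with divisor $2D$. The winding number of $f$ modulo $2$ defines a class $[f]\in H^1(B;\ZZ_2)$, which vanishes if and only if $f$ is a square. If $g$ has divisor $2E$, then
\begin{equation}\label{eq: weil}
(-1)^{[f]\cup[g]}=\prod_{P\in B}\bigl(f^{E(P)}/g^{D(P)}\bigr)(P),
\end{equation}
where $D(P)$ and $E(P)$ are the coefficients of $P$. Indeed, both sides equal the Weil pairing of the two-torsion classes $D$ and $E$; see \cite[V, Remark~2.4(f)]{milne} for the left side and \cite[Theorem~1]{howe} for the right side.

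\begin{lem}\label{lem: winding}
Let $\varphi$ be a homeomorphism of $\PP^2$ with $\varphi(L_i)=L_i'$ for all $i$, and let $b_i$ be integers with sum $0$. For each loop $\gamma$ in $\PP^2\setminus\mcL$, the winding number of $\prod\lambda_i^{b_i}$ along $\gamma$ equals, up to sign, that of $\prod(\lambda_i')^{b_i}$ along $\varphi(\gamma)$.
\end{lem}

\begin{proof}
The group $H_1(\PP^2\setminus\mcL)$ is generated by the meridians, with the single relation that their sum is zero. By \cite[Lemma~3.6]{shirane}, $\varphi$ maps each meridian to a meridian or its inverse. The relation forces all signs to be equal. Since the winding number takes the value $b_i$ on the $i$-th meridian, the assertion follows.
\end{proof}

Both constructions below use the line $L_0:z=0$ and tangent lines of a conic. Put
\[ Q:=xy+z^2,\qquad \lambda(w):=y-w^2x-2wz,\qquad \ell(w):=wx+z. \]
Then $Q=\ell(w)^2+x\lambda(w)$, so $\lambda(w)=0$ is tangent to $Q=0$ at $(1,-w^2,-w)$. Given non-zero numbers $w_1,w_2,\dots$ with distinct squares, put $\lambda_i:=\lambda(w_i)$, $\ell_i:=\ell(w_i)$ and $L_i:=\{\lambda_i=0\}$. The lines $L_0,L_1,L_2,\dots$ are in general position. For distinct $i,j\geq1$, we have
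\begin{equation}\label{eq: conic}
q_{0i}=(1,w_i^2,0),\qquad \ell_i(q_{0i})=w_i,\qquad \ell_i(q_{ij})=-\ell_j(q_{ij})\ne0.
\end{equation}
We regard forms on $L_0$ as polynomials in $y$ by putting $x=1$.

\subsection{Pairs with $d+1$ lines}

Let $d=4m$. Choose a monic polynomial $h_0(y)$ of degree $2m$ with simple non-zero roots such that
\begin{equation}\label{eq: h0}
h_0(y)^2-144y^2=\prod_{i=1}^d(y-w_i^2)
\end{equation}
has simple roots. A general $h_0$ has these properties. For $m=1$ we take $h_0=y^2-25y+36$, so that the $w_i^2$ are $1,4,36,9$. For any choice of the square roots $w_i$, put
\[ \Pi:=\lambda_1\cdots\lambda_d,\quad R:=x^{m-1}+zR_1,\quad G:=12QR^2,\quad F:=G^2+\Pi, \]
where $R_1$ is a general form of degree $m-2$, and $R_1=0$ if $m=1$. Let $B$ be the curve $F=0$.

\begin{lem}\label{lem: smooth}
The curve $B+L_0+\dots+L_d$ is an Artal arrangement, with partition $(2,\dots,2)$ on $L_0$ and $(4,\dots,4)$ on the other lines. Its splitting class does not depend on the signs of the $w_i$ or on $R_1$.
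\end{lem}

\begin{proof}
We have $F|_{L_0}=h_0^2$. For $i\geq1$, we have $F|_{L_i}=h_i^4$ with $h_i:=\sqrt{12}\,\ell_iR$. The restriction $R|_{L_i}$ is a general form with value $1$ at $q_{0i}$. So all $h_i$ have simple zeros, none of which is a node. By (\ref{eq: conic}), $a_{ij}=2\in\ZZ_4$ for $i,j\geq1$, and $(-1)^{a_{0i}}=h_0(w_i^2)/(12w_i^2)$. This proves the last assertion. It remains to show that $B$ is smooth.

Assume that $m\geq2$. At the points of $B\cap L_i$ with $i\geq1$, we have $dF=d\Pi\ne0$. The derivative of $F$ with respect to $R_1$, in the direction $R_1'$, is $48\,GQR\,zR_1'$. At a zero of $F$ outside the lines, $z\ne0$ and $G^2=-\Pi\ne0$, so this derivative is not identically zero. By generic smoothness, $B$ is smooth outside the lines. The finitely many points of $B\cap L_0$ do not depend on $R_1$, and $G\ne0$ there. So $\partial F/\partial z$ does not vanish at them for general $R_1$.

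Assume that $m=1$. Take coordinates in which $L_1,\dots,L_4$ are $X\pm Y\pm Z=0$. Since $Q=0$ is a smooth conic tangent to these lines, $Q=\alpha X^2+\beta Y^2+\gamma Z^2$ with $\alpha\beta\gamma\ne0$ and $\alpha\beta+\beta\gamma+\gamma\alpha=0$. Up to a scalar,
\[ F=X^4+Y^4+Z^4-2X^2Y^2-2Y^2Z^2-2Z^2X^2+\kappa Q^2\qquad(\kappa\ne0). \]
This is a quadratic form in $X^2,Y^2,Z^2$, and $B$ is smooth if all its principal minors are non-zero. The determinant is $-4$. The principal minors of size two are $\kappa(\alpha+\beta)^2$ and its analogues, which are non-zero.

The principal minors of size one are the values of $F$ at the coordinate points. These points are the poles, with respect to $Q$, of the diagonals $q_{ij}q_{ln}$, where $\{i,j,l,n\}=\{1,2,3,4\}$. The polar line of $q_{ij}$ is defined by $N_{ij}:=y-w_iw_jx-(w_i+w_j)z$, and
\[ \lambda_i\lambda_j=N_{ij}^2-(w_i-w_j)^2Q. \]
At the pole of $q_{ij}q_{ln}$ we therefore have $F=\bigl(144+(w_i-w_j)^2(w_l-w_n)^2\bigr)Q^2$. This is non-zero because the $w_i$ are real.
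\end{proof}

On $B$, write the divisors of $z$ and $\lambda_i$ as $2D_0$ and $4D_i$. Since $G^2=-\Pi$ on $B$, the functions $f_i:=G/\lambda_i^{2m}$ and $g_i:=z/\lambda_i$ have divisors
\[ 2(D_1+\dots+D_d-dD_i)\quad\text{and}\quad 2(D_0-2D_i). \]

\begin{lem}\label{lem: pairing}
For every $i=1,\dots,d$,
\[ (-1)^{[f_i]\cup[g_i]}=-\frac{h_0(0)}{w_1\cdots w_d}. \]
\end{lem}

\begin{proof}
We may take $i=1$. For a function $f$, let $f(D_j)$ be the product of its values at the points of the reduced divisor $D_j$. The factor in (\ref{eq: weil}) at each of the $m$ points of $D_1$ is the value of
\[ f_1^{-2}g_1^{d-1}=-z^{d-1}/(\lambda_2\cdots\lambda_d). \]
Hence
\begin{equation}\label{eq: product}
(-1)^{[f_1]\cup[g_1]}=(-1)^m\,f_1(D_0)\prod_{j=2}^d\frac{(\lambda_1/z)(D_j)}{(\lambda_j/z)(D_1)}.
\end{equation}
On $L_0$ we have $f_1=12y/(y-w_1^2)^{2m}$. So, by (\ref{eq: h0}),
\[ f_1(D_0)=\frac{12^{2m}h_0(0)}{h_0(w_1^2)^{2m}}=\frac{h_0(0)}{w_1^d}. \]

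Write $\times$ for the cross product of the coefficient vectors of two linear forms. A linear factor $\ell$ of $h_j$ vanishes at $P=\ell\times\lambda_j$, and $\lambda(P)=-\ell(\lambda\times\lambda_j)$ for every linear form $\lambda$. Therefore
\[ (\lambda_1/z)(D_j)=\frac{h_j(\lambda_1\times\lambda_j)}{h_j(z\times\lambda_j)},\qquad (\lambda_j/z)(D_1)=\frac{h_1(\lambda_j\times\lambda_1)}{h_1(z\times\lambda_1)}. \]
Here $z\times\lambda_j=-(1,w_j^2,0)$. By (\ref{eq: conic}),
\[ h_j(z\times\lambda_j)=(-1)^m\sqrt{12}\,w_j,\qquad h_1(\lambda_j\times\lambda_1)=(-1)^{m+1}h_j(\lambda_1\times\lambda_j). \]
Thus the $j$-th factor in (\ref{eq: product}) is $(-1)^{m+1}w_1/w_j$. As $d-1$ is odd, the formula follows.
\end{proof}

\begin{prop}\label{prop: d+1}
Let $\mcA$ and $\mcA'$ be the arrangements of Lemma~\ref{lem: smooth} for $(w_1,\dots,w_{d-1},w_d)$ and $(w_1,\dots,w_{d-1},-w_d)$. Then $\cl(\mcA)=\cl(\mcA')$, and $(\mcA,\mcA')$ is a Zariski pair.
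\end{prop}

\begin{proof}
The types and the classes agree by Lemma~\ref{lem: smooth}. Suppose that a homeomorphism $\varphi$ of $\PP^2$ maps $\mcA$ to $\mcA'$. It maps $B$ to $B'$. Since it preserves the partitions, it maps $L_0$ to $L_0'$, and $L_1$ to some $L_i'$ with $i\geq1$. Apply Lemma~\ref{lem: winding} to loops in $B\setminus\mcL$ and to the functions $z/\lambda_1$ and $\Pi/\lambda_1^d$. The winding number of $f_1$ is half that of $\Pi/\lambda_1^d$, and $H^1(B;\ZZ_2)$ injects into $H^1(B\setminus\mcL;\ZZ_2)$. Hence $\varphi^\ast[f_i']=[f_1]$ and $\varphi^\ast[g_i']=[g_1]$. So the two cup products agree, which contradicts Lemma~\ref{lem: pairing}.
\end{proof}

\subsection{Pairs with $d+2$ lines}

For the remaining even degrees, we use a linear relation among the two-torsion classes.

\begin{prop}\label{prop: d+2}
Let $d\geq6$ and $d\equiv2\pmod4$. There is a Zariski pair of Artal arrangements of degree $d$ with $d+2$ lines which have the same splitting class and all partitions equal to $(2,\dots,2)$.
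\end{prop}

\begin{proof}
Write $d+2=2m$, so that $m\geq4$ is even. Take general $w_1,\dots,w_{2m}$, and put
\[ \Pi:=\lambda_1\cdots\lambda_{2m},\qquad p(w):=\prod_{i=1}^{2m}(w-w_i)=p_0(w^2)+wp_1(w^2). \]
Then $\Pi(1,-w^2,-w)=p(w)^2$ and $\Pi(1,y,0)=p_0(y)^2-yp_1(y)^2$. Consider the conditions
\[ G(1,-w^2,-w)=p(w),\qquad G(1,y,0)=p_0(y) \]
on a form $G$ of degree $m$. Since $m$ is even, they are compatible at both points where $L_0$ meets the conic. So such a $G$ exists. It is unique up to adding $zQR_1$ with $\deg R_1=m-3$, and we choose it general. Let $B$ be defined by the form $F:=(G^2-\Pi)/Q$ of degree $d$.

We have $F|_{L_i}=h_i^2$, where $h_0:=p_1$ and $h_i:=G/\ell_i$ for $i\geq1$. For $i\geq1$, the form $h_i$ is general subject to prescribed non-zero values at $q_{0i}$ and at the point of tangency with the conic. Thus all $h_i$ have simple zeros, none of which is a node. At the points of $B\cap L_i$ with $i\geq1$, we have $Q\,dF=-d\Pi\ne0$. The derivative of $F$ with respect to $R_1$ is $2GzR_1'$, and $G\ne0$ at all other points of $B$. So $B$ is smooth, as in the proof of Lemma~\ref{lem: smooth}.

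By (\ref{eq: conic}) and $p(w_i)=0$, we have $h_i(q_{ij})=-h_j(q_{ij})$ for all $0\leq i<j\leq2m$. Hence
\[ \mcA:=B+L_1+\dots+L_{2m}\quad\text{and}\quad\mcA':=B+L_0+\dots+L_{2m-1} \]
have the same splitting class. For each of them, consider the class in $H^1(B;\ZZ_2)$ of the product of its $2m$ linear forms divided by the $2m$-th power of any one of them. By Lemma~\ref{lem: winding}, the vanishing of this class depends only on the embedded topology.

For $\mcA$ the class vanishes, since $\Pi=G^2$ on $B$. For $\mcA'$ it therefore equals $[z/\lambda_{2m}]$. A square root of $z/\lambda_{2m}$ would be a map $B\to\PP^1$ of degree $d/2$. No such map exists, because a smooth plane curve of degree $d$ has gonality $d-1$ by M.~Noether's theorem. So the class is non-zero for $\mcA'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
Take the pair of Proposition~\ref{prop: d+1} if $4\mid d$, and that of Proposition~\ref{prop: d+2} otherwise. Add general lines to both members until each has $k$ lines. The splitting classes remain equal, so the splitting graphs are equivalent by Proposition~\ref{prop: class}. The added lines are exactly those transverse to the smooth curve. Hence a homeomorphism between the enlarged arrangements would map one original arrangement to the other, which is impossible.
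\end{proof}

\end{document}
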